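\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Non-commutative local rings of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramras asked whether a noetherian local ring of finite global dimension is prime. We show that it is when its Krull dimension is at most two and, more generally, when its Krull dimension exceeds the length of a regular normalizing sequence by at most two. We also show that a right noetherian connected graded algebra of finite global dimension is Artin--Schelter regular if and only if its projective scheme is Ext-finite.
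\end{abstract}

\maketitle

\section{Introduction}

A commutative noetherian local ring of finite global dimension is a Gorenstein domain. We study how much of this statement survives without commutativity.

The first problem goes back to Ramras \cite{Ra}. Let $R$ be left and right noetherian, and suppose that $R$ modulo its Jacobson radical $J$ is simple artinian. If $R$ has finite global dimension, must it be prime? The answer is yes in global dimension two \cite{Ra} and three \cite{Sn}, and in Krull dimension one \cite{BHM}. It is also yes if $R$ is semiprime or $J$ is generated by a regular normalizing sequence \cite{W}, if $R$ satisfies a polynomial identity \cite{StZ1} or is fully bounded \cite{Teo}, and if $R$ satisfies the Auslander condition \cite{Lev}. For rings that are noetherian on one side only the answer is no \cite{BHM}.

We do not settle Ramras's question in general. Theorem \ref{thm.prime} gives a positive answer when the left and right Krull dimensions of $R$ are at most two, whatever the global dimension may be. More generally, it gives a positive answer when those Krull dimensions are at most $s+2$ and $J$ contains a regular normalizing sequence of length $s$. The sequence need not generate $J$, and nothing is assumed about the ring obtained by factoring it out. The proof uses neither completion nor the Artin--Rees property. This matters because Jacobson's conjecture is now known to fail for noetherian rings \cite{FB}.

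The method is to examine the first non-zero group $\Ext^d_R(R/J,R)$, formed in the category of right modules, as a \emph{left} module. If $d$ is less than the global dimension, that left module has zero socle (Lemma \ref{lem.first}). On the other hand, an ideal of Krull dimension one produces a non-zero socle (Proposition \ref{prop.dimone}), and a normalizing sequence allows us to cut larger ideals down to that size. Lemma \ref{lem.first} is a form of the familiar argument behind the Auslander--Buchsbaum formula; compare \cite{BHM} and \cite{StZ1}. Our point is that its hypothesis can be checked without knowing that any of these Ext groups has finite length.

The second problem concerns the Gorenstein property. Stephenson and Zhang showed that a noetherian connected graded algebra $A$ of finite global dimension is Artin--Schelter regular if it satisfies the condition $\chi$ of Artin and Zhang \cite{SZ1}, or if its global dimension is three \cite{SZ2}. Rogalski and Sierra \cite{RS} found an algebra of global dimension four for which the conclusion fails. Theorem \ref{thm.graded} identifies the obstruction: $A$ is regular exactly when the cohomology groups of the twists of the structure sheaf on $\Proj A$ have finite dimension. The condition $\chi$ includes the analogue of Serre's vanishing theorem as well as this finiteness, and in general finiteness does not imply $\chi$. We show that it does when the global dimension is finite. We do not know whether every strongly noetherian connected graded algebra of finite global dimension has the finiteness property.

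\section{Preliminaries}

Unless a side is specified, noetherian means left and right noetherian. A ring $R$ with Jacobson radical $J$ is \textsf{local} if $R/J$ is simple artinian. Every proper ideal of such a ring lies in $J$. On each side there is just one simple module, and $R/J$ is a finite direct sum of copies of it. We write $M^*=\Hom_R(M,R)$.

We write $\Kdim$ for the Krull dimension of a module, with $\Kdim 0=-1$.

\begin{definition}
If $X$ is an ideal of a noetherian ring, its \textsf{dimension}, $\dim X$, is the larger of its Krull dimensions as a left module and as a right module. This defines $\dim R$ in particular.
\end{definition}

\begin{definition}
An element $z\in R$ is \textsf{normal} if $zR=Rz$. Elements $z_1,\dots,z_s$ of $J$ form a \textsf{regular normalizing sequence} if the image of each $z_i$ in $R/(z_1,\dots,z_{i-1})$ is normal and is not a zero divisor on either side. We allow $s=0$.
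\end{definition}

We use the following standard facts about a noetherian ring $R$.

\begin{enumerate}
\item[(F1)] (Lenagan \cite{Len1}, \cite{GW}.) A bimodule that is noetherian on both sides has finite length on one side if and only if it has finite length on the other.
\item[(F2)] (\cite{GW}.) If $f$ is an injective endomorphism of a non-zero noetherian module $M$, then $\Kdim M/f(M)<\Kdim M$. If $R$ is prime and $M$ is a finitely generated torsion right $R$-module, then $\Kdim M<\Kdim R_R$.
\item[(F3)] (\cite{W}, \cite{Len2}.) If $z\in J$ is regular and normal, then $\Kdim R=\Kdim R/zR+1$ on each side.
\item[(F4)] (The Rees lemma \cite[Section 3.4]{Lev}.) Let $z_1,\dots,z_s$ be a regular normalizing sequence, let $T=R/(z_1,\dots,z_s)$, and let $M$ be a right $T$-module. Then $\Ext^i_R(M,R)=0$ for $i<s$, and
\[
\Ext^{s+j}_R(M,R)\cong \Ext^j_T(M,T)\qquad (j\ge 0).
\]
For $s=1$ this is an isomorphism of left modules after a twist by an automorphism of $T$. Hence, for every $s$, it identifies the lattices of left submodules.
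\end{enumerate}

For the rest of this section $R$ is a noetherian local ring of finite global dimension $n$. The three lemmas below are essentially known, and we include proofs for completeness. Each also holds with left and right interchanged.

\begin{lemma}\label{lem.pd}
Let $M$ be a non-zero finitely generated right $R$-module, and let $p=\pd M$. Then
\begin{enumerate}
\item $p$ is the largest integer such that $\Tor^R_p(M,R/J)\ne0$;
\item $\Ext^p_R(M,R)\neq 0$;
\item if $M$ has non-zero socle, then $p=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $r\ge1$ such that $(M/MJ)^r$ is free over $R/J$. By Nakayama's lemma there is a surjection from a finitely generated free module to $M^r$ that is bijective modulo $J$. Its kernel $K$ satisfies $K/KJ\cong\Tor_1^R(M^r,R/J)$. So $M$ is projective if $\Tor_1^R(M,R/J)=0$. Now apply this to the syzygies of $M$.

(2) The functor $\Ext^p_R(M,-)$ is right exact and is non-zero on some finitely generated module. It is therefore non-zero on $R$.

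(3) By (1) and its left-hand version, $\Tor^R_n(R/J,R/J)\ne0$. If $U$ is a simple submodule of $M$, it follows that $\Tor_n^R(U,R/J)\ne0$. This group embeds in $\Tor^R_n(M,R/J)$ because $\Tor^R_{n+1}$ vanishes.
\end{proof}

\begin{lemma}\label{lem.first}
View $R/J$ as a right module, and let $d$ be the least integer such that $\Ext^d_R(R/J,R)\neq0$. If the left module $\Ext^d_R(R/J,R)$ has non-zero socle, then $d=n$.
\end{lemma}

\begin{proof}
Let $P_\bullet\to R/J$ be a resolution by finitely generated projectives. By the choice of $d$ there is an exact sequence of left modules
\[
0\to P_0^*\to P_1^*\to\cdots\to P_d^*\to C\to0,
\]
and $\Ext^d_R(R/J,R)$ is a submodule of $C$. Lemma \ref{lem.pd}(3) gives $n=\pd C\le d$. Clearly $d\le n$.
\end{proof}

The next result is due to Walker \cite{W}; see also \cite{Ra} and \cite{BHM}.

\begin{lemma}\label{lem.walker}
There is an isomorphism $R\cong M_r(R_0)$, where $R_0$ is a ring whose quotient by its nilradical is a domain. If $N$ is the nilradical of $R$, then $\dim N<\dim R$.
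\end{lemma}

\begin{proof}
Let $P$ be a non-zero finitely generated projective right module such that $P/PJ$ is as short as possible. Every non-zero finitely generated projective maps onto $P/PJ$, hence onto $P$, so has $P$ as a direct summand. By induction on length modulo $J$, it is a direct sum of copies of $P$. Thus $R\cong M_r(R_0)$ with $R_0=\operatorname{End}P$, and finitely generated projective right $R_0$-modules are free. Taking duals, the same is true on the left. We may replace $R$ by $R_0$.

Let $\rho$ denote the reduced rank, which is additive on finitely generated modules \cite{GW}. Every such module has a finite free resolution, so its reduced rank is a multiple of $\rho(R)$. A uniform right ideal of $R/N$ has reduced rank one. Hence $\rho(R)=1$, and therefore $\rho(R/N)=1$ and $\rho(N)=0$. The first equality says that $R/N$ is a domain. The second says that each $N^i/N^{i+1}$, $i\ge1$, is a torsion right $R/N$-module. By (F2), $\Kdim N_R<\Kdim R_R$. The same argument applies on the left.
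\end{proof}

\section{Ideals of small dimension}

In this section $T$ is a noetherian local ring with Jacobson radical $J$. Its global dimension may be infinite.

\begin{lemma}\label{lem.cut}
Let $z\in J$ be regular and normal, and let $e\ge0$ be an integer. If $T$ has a non-zero ideal of dimension at most $e$, then $T/zT$ has a non-zero ideal of dimension at most $e-1$.
\end{lemma}

\begin{proof}
Let $X$ be the largest ideal of $T$ having dimension at most $e$. Since $z$ is normal, $Y=\{y\in T\mid zy\in X\}$ is an ideal. The bijection $Y\to zY$, $y\mapsto zy$, is right linear, and is left linear up to an automorphism of $T$. Hence $\dim Y\le e$, and $Y=X$. Thus $X\cap zT=zX$, and by symmetry $X\cap Tz=Xz$.

The image of $X$ in $T/zT$ is therefore $X/zX=X/Xz$. It is non-zero by Nakayama's lemma. To bound its dimension, apply (F2) to left multiplication by $z$ on $X_T$ and to right multiplication by $z$ on ${}_TX$.
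\end{proof}

By (F1), the right socle of $T$ is non-zero if and only if the left socle is. We put
\[
\varepsilon(T)=\begin{cases}0&\text{if these socles are non-zero,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop.dimone}
Suppose that $T$ has a non-zero ideal of dimension at most one. View $T/J$ as a right module, and write $\varepsilon=\varepsilon(T)$. Then $\Ext^i_T(T/J,T)=0$ for $i<\varepsilon$, and the left module $\Ext^\varepsilon_T(T/J,T)$ has non-zero socle.
\end{proposition}

\begin{proof}
The left module $\Hom_T(T/J,T)$ is the right socle of $T$, and by (F1) it has finite length. This deals with the case $\varepsilon=0$ and with the vanishing statement. From now on we suppose that $\varepsilon=1$.

Let $W$ be the largest ideal of dimension at most one. Among the right annihilators of the non-zero ideals contained in $W$ choose a maximal one, $P$. It is a prime ideal. Put
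\[
X=\{x\in W\mid xP=0\}\qquad\text{and}\qquad S=T/P.
\]
Then $X$ is a non-zero ideal with right annihilator $P$.

We show first that $T/X$ has zero right socle. Let $Y=\{y\in T\mid yJ\subset X\}$. This is an ideal. The bimodule $Y/X$ has finite length on the right, hence also on the left by (F1). So $Y\subset W$. If $y\in Y$, then $yJP=0$, so $yP$ is a quotient of the right module $P/JP$. The bimodule $P/JP$ has finite length on the left, hence also on the right. Since $T$ has zero right socle, $yP=0$. Thus $Y=X$, as claimed. It follows that the map of left modules
\begin{equation}\label{eq.inj1}
\Ext^1_T(T/J,X)\longrightarrow\Ext^1_T(T/J,T)
\end{equation}
is injective.

Because $X$ is finitely generated on the left, $S_T$ embeds in a finite direct sum of copies of $X_T$. So $\Kdim S_S\le1$ and $S$ has zero right socle. In particular $P\neq J$, and by Goldie's theorem $J/P$ contains a regular element $c$ of $S$. By (F2), the torsion submodule of $X_S$ is artinian, and is therefore zero. Hence $X$ embeds in the $T$-$Q$-bimodule $XQ=X\otimes_SQ$, where $Q$ is the quotient ring of $S$. Define the sub-bimodule
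\[
X'=\{y\in XQ\mid yJ\subset X\}.
\]

We claim that $X'\ne X$. By (F2), $S/cS$ has finite length, so $(J/P)^m\subset cS$ for some $m$. By Nakayama's lemma $Xc\subset XJ\ne X$, so there is an $x\in X$ such that $xc^{-1}\notin X$. But $xc^{-1}J^m\subset X$. Hence $XQ/X$ has a non-zero element killed by $J$, which proves the claim.

Since $X'c\subset X$, right multiplication by $c$ embeds the left module $X'/X$ in $X/Xc$. Right multiplication by $c$ is an injective endomorphism of ${}_TX$, and $\Kdim{}_TX\le1$. By (F2), $X/Xc$ has finite length. So $X'/X$ is a non-zero left module of finite length.

Finally, $\Hom_T(T/J,X')=0$ because $c$ acts injectively on $X'$. The connecting map
\[
X'/X=\Hom_T(T/J,X'/X)\longrightarrow\Ext^1_T(T/J,X)
\]
is therefore an injective map of left modules. Compose it with \eqref{eq.inj1}.
\end{proof}

\section{Local rings}

Throughout this section $R$ is a noetherian local ring of finite global dimension $n$.

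\begin{lemma}\label{lem.simple}
Suppose that $\Ext^i_R(R/J,R)=0$ for all $i<n$, both for left and for right modules. Let $U$ be the simple left module, and suppose that the right module $V=\Ext^n_R(U,R)$ has non-zero socle. Then
\begin{enumerate}
\item $V$ is simple;
\item $\pd M<n$ for every non-zero finitely generated right module $M$ with zero socle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_\bullet\to U$ be a resolution of length $n$ by finitely generated projectives.

(1) The dual of $P_\bullet$ is a projective resolution of $V$. So $\Ext^n_R(V,R)\cong U$, and $\Ext^i_R(V,R)=0$ for $i\ne n$. Let $V_0$ be a simple submodule of $V$. By the hypothesis and Lemma \ref{lem.pd}, $\Ext^i_R(V_0,R)$ is non-zero exactly when $i=n$. The long exact sequence shows that $\Ext^i_R(V/V_0,R)=0$ for $i<n$, and gives an exact sequence
\[
0\to\Ext^n_R(V/V_0,R)\to U\to\Ext^n_R(V_0,R)\to0 .
\]
Since $U$ is simple, the first term is zero. By Lemma \ref{lem.pd}(2), $V/V_0=0$.

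(2) We have
\[
\Tor^R_n(M,U)=\ker\bigl(\Hom_R(P_n^*,M)\to\Hom_R(P_{n-1}^*,M)\bigr)=\Hom_R(V,M).
\]
This is zero by (1), so Lemma \ref{lem.pd}(1) applies.
\end{proof}

The next result says that a small ideal can exist only if the whole ring is equally small.

\begin{theorem}\label{thm.small}
Suppose that $R$ has a regular normalizing sequence of length $s$. If $X$ is a non-zero ideal of $R$ such that $\dim X\le s+1$, then
\[
\dim X=\dim R=n .
\]
\end{theorem}

\begin{proof}
Let $e=\dim X$. After shortening the sequence we may assume that $s=\max(e-1,0)$. Let $T$ be the quotient of $R$ by the sequence, and let $\varepsilon=\varepsilon(T)$. By Lemma \ref{lem.cut}, $T$ has a non-zero ideal of dimension at most $e-s$, and $e-s$ is $0$ or $1$. If it is $0$, then $T$ has non-zero socle. In either case
\begin{equation}\label{eq.se}
s+\varepsilon\le e .
\end{equation}

By Proposition \ref{prop.dimone} and (F4), $\Ext^i_R(R/J,R)$ is zero for $i<s+\varepsilon$ and has non-zero socle for $i=s+\varepsilon$. Lemma \ref{lem.first} now gives
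\[
n=s+\varepsilon .
\]
Our hypotheses are left-right symmetric, so the same statements hold when $R/J$ is viewed as a left module. Hence Lemma \ref{lem.simple}, and its opposite, apply to $R$.

We claim that $\dim T\le\varepsilon$. If $\varepsilon=0$, then by (F4) $\Ext^1_T(M,T)\cong\Ext^{n+1}_R(M,R)=0$ for all $T$-modules $M$. So $T$ is self-injective and noetherian, hence artinian.

Suppose that $\varepsilon=1$, and let $M$ be a non-zero finitely generated right $T$-module with zero socle. By Lemma \ref{lem.simple}, $\pd_RM\le n-1=s$. By (F4) and Lemma \ref{lem.pd}(2), it follows that
\begin{equation}\label{eq.mcm}
\Ext^1_T(M,T)=0\qquad\text{and}\qquad\Hom_T(M,T)\ne0 .
\end{equation}
Call a right ideal $I$ of $T$ \emph{saturated} if $T/I$ has zero socle, and write $\ell(I)=\Hom_T(T/I,T)$ for its left annihilator. If $I'\subsetneq I$ are saturated, then $I/I'$ has zero socle, and \eqref{eq.mcm} gives an exact sequence
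\[
0\to\ell(I)\to\ell(I')\to\Hom_T(I/I',T)\to0
\]
whose last term is non-zero. Since $T$ is left noetherian, it has the descending chain condition on saturated right ideals. Every right ideal $I$ lies in a smallest saturated one, $\bar I$, and $\bar I/I$ has finite length. If $I_1\supset I_2\supset\cdots$ is a chain of right ideals, the chain $\bar I_j$ stabilizes, so almost all the factors $I_j/I_{j+1}$ have finite length. Thus $\Kdim T_T\le1$. The argument on the left is the same, and the claim is proved.

By (F3) and \eqref{eq.se},
\[
e\le\dim R=s+\dim T\le s+\varepsilon=n\le e .
\]
All these numbers are therefore equal.
\end{proof}

\begin{theorem}\label{thm.prime}
Let $R$ be a noetherian local ring of finite global dimension. Suppose that $R$ has a regular normalizing sequence of length $s\ge0$, and that its left and right Krull dimensions are at most $s+2$. Then $R$ is a full matrix ring over a domain. In particular, $R$ is prime.
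\end{theorem}

\begin{proof}
Let $N$ be the nilradical. By Lemma \ref{lem.walker}, $\dim N<\dim R\le s+2$. If $N$ were non-zero, Theorem \ref{thm.small} would give $\dim N=\dim R$. So $N=0$, and the result follows from Lemma \ref{lem.walker}.
\end{proof}

\begin{corollary}
Let $R$ be a noetherian local ring of finite global dimension. Suppose that either
\begin{enumerate}
\item $\dim R\le2$, or
\item $\dim R\le3$ and $J$ contains a regular normal element.
\end{enumerate}
Then $R$ is prime. If $R/J$ is a division ring, then $R$ is a domain.
\end{corollary}

\noindent\textbf{Remarks. 1.}
The proof uses only the bound on $\dim N$. So, whatever the dimension of $R$, if $R$ is not prime then its nilradical has dimension at least $s+2$.

\textbf{2.}
Proposition \ref{prop.dimone} uses the Krull dimension on both sides. The right dimension shows that $X'/X$ is non-zero, and the left dimension shows that it has finite length. We do not know whether a bound on one side suffices.

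\section{Graded algebras}

Let $k$ be a field, and let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a right noetherian connected graded $k$-algebra with augmentation ideal $A_+$. Modules are graded, and $\uExt$ denotes the sum of the graded Ext groups over all degree shifts. A graded vector space is \textsf{right bounded} if it vanishes in all large degrees.

We recall some material from \cite{AZ}. Let $\Gamma M$ be the submodule of a right module $M$ consisting of the elements killed by a power of $A_+$. The space $X=\Proj A$ is the quotient of the category of right modules by the subcategory of those $M$ for which $M=\Gamma M$. We write $\pi$ for the quotient functor and $H^q(X,M)=\Ext^q_X(\pi A,\pi M)$. By \cite[Section 7]{AZ}, $\Gamma$ preserves injectives, $(R^1\Gamma M)_j$ is a quotient of $H^0(X,M(j))$, and
\begin{equation}\label{eq.loc}
(R^{q+1}\Gamma M)_j\cong H^q(X,M(j))\qquad(q\ge1).
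\end{equation}
Since $\uHom_A(k,M)=\uHom_A(k,\Gamma M)$, there is a spectral sequence of graded vector spaces
\begin{equation}\label{eq.ss}
E_2^{pq}=\uExt^p_A(k,R^q\Gamma M)\ \Rightarrow\ \uExt^{p+q}_A(k,M).
\end{equation}

We call $X$ \textsf{Ext-finite} if $\dim_k\Ext^q_X(\pi M,\pi N)<\infty$ for all $q$ and all finitely generated $M$ and $N$. The algebra $A$ satisfies $\chi$ if $\dim_k\uExt^i_A(k,M)<\infty$ for all $i$ and all finitely generated $M$. In that case $X$ is Ext-finite \cite[Corollary 7.3]{AZ}.

\begin{definition}[\cite{AS}]
The algebra $A$ is \textsf{Artin--Schelter regular} if it has finite global dimension $n$ and finite Gelfand--Kirillov dimension, and if, on each side, $\uExt^i_A(k,A)$ is zero for $i\ne n$ and one-dimensional for $i=n$.
\end{definition}

From now on $A$ has finite global dimension $n$. It then has finite Gelfand--Kirillov dimension \cite{SZ1}. Let $P_\bullet\to k$ be the minimal free resolution of the right module $k$. Each $P_i$ is finitely generated, and $P_n\ne0$. Since $\Tor^A(k,k)$ also computes the minimal resolution of the left module $k$, that resolution has length $n$ and finitely generated terms too.

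\begin{proposition}\label{prop.serre}
Let $M$ be a finitely generated right $A$-module. Suppose that $\dim_kH^q(X,M(j))<\infty$ for all $q$ and all $j\gg0$. Then
\begin{enumerate}
\item $R^q\Gamma M$ is right bounded for all $q$;
\item $\dim_k\uExt^i_A(k,M)<\infty$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The module $\Gamma M$ is finite dimensional, and $R^q\Gamma M=0$ for $q>n$. Suppose that the statement is false. Let $q$ be the largest integer such that $H=R^q\Gamma M$ is not right bounded. Then $q\ge1$.

Consider the term $E_2^{nq}=\uExt^n_A(k,H)$ of \eqref{eq.ss}. The differentials leaving this position vanish, because $E_2^{p\bullet}=0$ for $p>n$. Those arriving at it come from subquotients of the spaces $\uExt^{n-r}_A(k,R^{q+r-1}\Gamma M)$ with $r\ge2$. These spaces are right bounded, by the choice of $q$ and because each $P_i$ is finitely generated. Finally, $E_\infty^{nq}=0$ because $n+q>n$. Hence $\uExt^n_A(k,H)$ is right bounded.

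The functor $\uExt^n_A(k,-)$ is right exact, so $\uExt^n_A(k,H/HA_+)$ is right bounded as well. Because $P_\bullet$ is minimal, this space equals $\uHom_A(P_n,H/HA_+)$, which is a non-empty direct sum of shifts of $H/HA_+$. Hence $H/HA_+$ is right bounded.

The algebra $A$ is finitely generated, say in degrees at most $e$. By the hypothesis, \eqref{eq.loc}, and the previous paragraph, there is an integer $j_0$ such that
\[
\dim_kH_j<\infty\quad(j\ge j_0-e)\qquad\text{and}\qquad H_j=\sum_{i=1}^eH_{j-i}A_i\quad(j\ge j_0).
\]
So $H_{\ge j_0-e}$ is a finitely generated module. Each of its elements is killed by a power of $A_+$, so it is right bounded. This contradicts the choice of $q$.

(2) By (1) and \eqref{eq.ss}, $\uExt^i_A(k,M)$ is right bounded. It is a subquotient of $\uHom_A(P_i,M)$, which vanishes in low degrees and is finite dimensional in each degree.
\end{proof}

\begin{theorem}\label{thm.graded}
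Let $A$ be a right noetherian connected graded algebra of finite global dimension, and let $X=\Proj A$. The following are equivalent:
\begin{enumerate}
\item $A$ is Artin--Schelter regular;
\item $X$ is Ext-finite;
\item $\dim_kH^q(X,A(j))<\infty$ for all $q$ and all $j\gg0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Every finitely generated right module has a finite resolution by finitely generated free modules. Since $\uExt^*_A(k,A)$ is finite dimensional, $A$ satisfies $\chi$. So $X$ is Ext-finite.

(2) $\Rightarrow$ (3). This is immediate.

(3) $\Rightarrow$ (1). By Proposition \ref{prop.serre}, $\uExt^i_A(k,A)$ is finite dimensional for all $i$. The rest of the argument is the usual one; compare \cite{SZ1}.

Let $V=\uExt^d_A(k,A)$ be the first of these left modules that is non-zero. As in Lemma \ref{lem.first}, $V$ embeds in a left module $C$ of projective dimension at most $d$. Since $V$ contains a shift of $k$, the non-zero space $\Tor^A_n(k,k)$ embeds, up to a shift, in $\Tor^A_n(k,C)$. So $d=n$. The dual of $P_\bullet$ is therefore a free resolution of $V$. Consequently $\uExt^i_A(V,A)$ is zero for $i\ne n$ and one-dimensional for $i=n$.

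Now view $k$ as a left module, and let $d'$ be the least integer such that $\uExt^{d'}_A(k,A)\ne0$. Induction on dimension shows that $d'$ is also the least degree in which $\uExt^*_A(W,A)$ is non-zero, for every non-zero finite dimensional left module $W$. Taking $W=V$ gives $d'=n$. The functor $\uExt^n_A(-,A)$ is then exact on finite dimensional left modules, so
\[
1=\dim_k\uExt^n_A(V,A)=\dim_kV\cdot\dim_k\uExt^n_A({}_Ak,A).
\]
Both factors on the right are equal to one.
\end{proof}

Condition (2) depends only on the $k$-linear category $X$. It does not depend on the structure sheaf or on the shift functor. This gives the following.

\begin{corollary}\label{cor.proj}
Let $A$ be a right noetherian connected graded algebra of finite global dimension. Suppose that $\Proj A$ is $k$-linearly equivalent to the category of quasi-coherent sheaves on a projective $k$-scheme, or to $\Proj B$ for some right noetherian connected graded algebra $B$ satisfying $\chi$. Then $A$ is Artin--Schelter regular.
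\end{corollary}

\noindent\textbf{Remarks. 1.}
Without the hypothesis on the global dimension, Ext-finiteness does not imply $\chi$. The idealizer ring of Stafford and Zhang \cite{StZ2} fails $\chi$, although its $\Proj$ is the projective line. Corollary \ref{cor.proj} shows that no example of this kind can have finite global dimension.

\textbf{2.}
The algebra of Rogalski and Sierra \cite{RS} shows that the equivalent conditions of Theorem \ref{thm.graded} can fail. By the theorem, every right noetherian connected graded algebra of finite global dimension that is not Artin--Schelter regular has an infinite dimensional group $H^q(X,A(j))$ for some $q$ and arbitrarily large $j$.

\begin{thebibliography}{99}

\bibitem{AS}
M. Artin and W. F. Schelter, Graded algebras of global dimension 3,
\emph{Adv. Math.} \textbf{66} (1987), 171--216.

\bibitem{AZ}
M. Artin and J. J. Zhang, Noncommutative projective schemes,
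\emph{Adv. Math.} \textbf{109} (1994), 228--287.

\bibitem{BHM}
K. A. Brown, C. R. Hajarnavis and A. B. MacEacharn, Noetherian rings of finite global dimension,
\emph{Proc. London Math. Soc.} (3) \textbf{44} (1982), 349--371.

\bibitem{FB}
J. Fang and J. Bell, A counterexample to Jacobson's conjecture, arXiv:2612.17947.

\bibitem{GW}
K. R. Goodearl and R. B. Warfield, Jr.,
\emph{An Introduction to Noncommutative Noetherian Rings}, second edition,
Cambridge University Press, 2004.

\bibitem{Len1}
T. H. Lenagan, Artinian ideals in Noetherian rings,
\emph{Proc. Amer. Math. Soc.} \textbf{51} (1975), 499--500.

\bibitem{Len2}
T. H. Lenagan, Krull dimension and invertible ideals in Noetherian rings,
\emph{Proc. Edinburgh Math. Soc.} \textbf{20} (1976), 81--86.

\bibitem{Lev}
T. Levasseur, Some properties of non-commutative regular graded rings,
\emph{Glasgow Math. J.} \textbf{34} (1992), 277--300.

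\bibitem{Ra}
M. Ramras, Orders with finite global dimension,
\emph{Pacific J. Math.} \textbf{50} (1974), 583--587.

\bibitem{RS}
D. Rogalski and S. J. Sierra, Some projective surfaces of GK-dimension 4,
\emph{Compos. Math.} \textbf{148} (2012), 1195--1237.

\bibitem{Sn}
R. L. Snider, Noncommutative regular local rings of dimension 3,
\emph{Proc. Amer. Math. Soc.} \textbf{104} (1988), 49--50.

\bibitem{StZ1}
J. T. Stafford and J. J. Zhang, Homological properties of (graded) Noetherian PI rings,
\emph{J. Algebra} \textbf{168} (1994), 988--1026.

\bibitem{StZ2}
J. T. Stafford and J. J. Zhang, Examples in non-commutative projective geometry,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{116} (1994), 415--433.

\bibitem{SZ1}
D. R. Stephenson and J. J. Zhang, Growth of graded Noetherian rings,
\emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 1593--1605.

\bibitem{SZ2}
D. R. Stephenson and J. J. Zhang, Noetherian connected graded algebras of global dimension 3,
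\emph{J. Algebra} \textbf{230} (2000), 474--495.

\bibitem{Teo}
K.-M. Teo, Homological properties of fully bounded Noetherian rings,
\emph{J. London Math. Soc.} (2) \textbf{55} (1997), 37--54.

\bibitem{W}
R. Walker, Local rings and normalizing sets of elements,
\emph{Proc. London Math. Soc.} (3) \textbf{24} (1972), 27--45.

\end{thebibliography}

\end{document}
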